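\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ht}{\operatorname{Ht}}
\def\n{{\underline n}} \def\m{{\underline m}} \def\p{{\underline p}}
\def\w{{\underline w}} \def\s{{\underline s}} \def\0{{\underline 0}}

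\begin{document}
\baselineskip 15pt
\parindent=0mm
\parskip=2mm

\title[Local limit theorem for commuting endomorphisms]
{Local limit theorem and Edgeworth expansions \\ for commuting endomorphisms of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_d$ be commuting integer matrices which generate a totally ergodic action on a torus, and let $f$ be a H\"older function. The sums $\sum_\n R(\n)\,f\circ A^\n$ are known to satisfy a central limit theorem. For $d\ge2$ the action has zero entropy, and the usual methods for going beyond the CLT do not apply.

We prove the local limit theorem, the Berry--Esseen bound with the optimal rate and the first order Edgeworth expansion. For smooth $f$ we obtain Edgeworth expansions of all orders. The only assumption is that the variance has nearly maximal order. No aperiodicity, hyperbolicity, irreducibility or semisimplicity is required. The result applies to sums over cubes or balls, to the sequence $(2^i3^j)$, to quenched sums along centered random walks in dimension one or two, and to powers of barycenter operators. The proof replaces the transfer operator by a product of contractions, obtained from iterated differences along real and $p$-adic Lyapunov directions.
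\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $A_1,\dots,A_d$ be commuting non-singular $\rho\times\rho$ matrices with integer entries. They act on the torus $\T^\rho$ and preserve its Haar measure $\mu$. We put $A^\n=A_1^{n_1}\cdots A_d^{n_d}$ and suppose the action totally ergodic. A function $f$ with mean zero defines a stationary random field, and the general problem is to decide how closely the sums
$$S=\sum_\n R(\n)\,f\circ A^\n$$
imitate sums of independent variables. The weight $R$ may be the indicator of a large set, the local time of a random walk (r.w.), or the distribution of a r.w.\ at a given time. In these three cases G.~Cohen and J.-P.~Conze \cite{CC14} proved a central limit theorem (CLT).

For one expanding or hyperbolic matrix, the spectral theory of transfer operators gives much more, namely the local limit theorem (LLT) and the optimal rate in the CLT \cite{RE83,GH88}. See \cite{LP05} for the rate in the non-hyperbolic case. For $d\ge2$ this tool is missing. The action has zero entropy: the $N^d$ terms of a sum over a cube are determined, up to a small error, by $O(N)$ digits of $x$. Cumulants give information on the characteristic function $\phi(t)=\int e^{itS}d\mu$ when $|t|$ is close to $N^{-d/2}$, whereas the LLT depends also on the values $|t|\asymp1$. To our knowledge, neither the LLT nor the optimal rate was known for $d\ge2$, even for $\sum_{i,j<N}\cos(2\pi2^i3^jx)$.

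Our main result (Theorem \ref{main}) gives both, for every totally ergodic action and every H\"older function. Take for instance the sum over a cube of side $N$, suppose that the asymptotic variance of $f$ is not zero, and let $\sigma=\|S\|_2$. Then, for every bounded interval $I$,
$$\sigma\,\mu(S\in I)\longrightarrow\frac{|I|}{\sqrt{2\pi}},\qquad
\sup_y\Big|\mu(S\le\sigma y)-\int_{-\infty}^ye^{-u^2/2}\frac{du}{\sqrt{2\pi}}\Big|\le\frac{C}{N^{d/2}}.$$
The first order Edgeworth expansion holds too, and the expansions of all orders hold if $f$ is smooth enough. The theorem allows any weight $R$ with $|R|\le1$, supported in the cube, for which $\sigma^2\ge N^{d-\eps}$. It is therefore applicable to the irregular weights produced by a r.w.

Two estimates of $\phi$ are needed. The principal one says that $\phi(t)$ is smaller than any power of $N$ when $|t|$ lies between $N^{-d/2+\beta}$ and a positive power of $N$. A small translation of $x$ in a Lyapunov direction, real or $p$-adic, essentially changes only the terms whose index lies in a half-space. An iterated difference in several directions thus isolates a bounded polytope. We place many polytopes along a line, so that their interactions are triangular. Then $\phi(t)$ is controlled by a product of $2\times2$ contractions, one for each polytope. The second estimate says that, for $|t|\le N^{-d/2+\beta}$, $\phi(t)$ is very close to a Gaussian multiplied by a polynomial of bounded degree. Cumulants are then used to identify the polynomial.

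Sect.~\ref{prelim} contains the notation and the algebraic preliminaries. The two estimates are proved in Sect.~\ref{small} and Sect.~\ref{large}, which are independent of each other, and are combined in Sect.~\ref{limit}. Sums over sets, quenched sums and barycenters are treated in Sect.~\ref{appl}. An appendix (Sect.~\ref{append}) proves the facts on $S$-units and cumulants that we use.

We end with some comments on earlier work. For $d\ge2$ the CLT is due, in various settings, to Fukuyama and Petit \cite{FP01}, Levin \cite{Le13}, and Cohen and Conze \cite{CC13,CC14}. Its link with $S$-unit equations goes through the multiple mixing theorem of Schmidt and Ward \cite{SW93}, made quantitative in \cite{GS15,BV22}. Bj\"orklund and Gorodnik \cite{BG20} proved the CLT for general actions which are exponentially mixing of all orders. For martingale methods see \cite{CDM25}, and for an LLT for lacunary series see \cite{DH18}. The appendix is a variant of arguments from \cite{BV22,BG20}. The iterated use of the Cauchy--Schwarz inequality in Sect.~\ref{large} is familiar from \cite{Go01}. The second differences used there play the role of the temporal distance in Dolgopyat's method \cite{Do98}, and the triangular arrangement recalls the lower bounds for slice rank in \cite{ST16}. Sect.~\ref{small} is an iterated form of Lindeberg's replacement method.

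\section{\bf Commuting endomorphisms and weighted sums}\label{prelim}

\subsection{\bf Notation}

The action is {\it totally ergodic}: for $\n\in\Z^d\setminus\{\0\}$, no eigenvalue of the rational matrix $A^\n$ is a root of unity. Let $B^\n$ be the transpose of $A^\n$ and $e_\xi(x)=e^{2\pi i\langle\xi,x\rangle}$, so that $e_\xi\circ A^\n=e_{B^\n\xi}$ for $\n\in\N^d$. For $u\in\T^\rho$ put $\Delta_ug=g(\cdot+u)-g$. Then
$$\widehat{\Delta_ug}(\xi)=(e_\xi(u)-1)\,\hat g(\xi),\qquad \Delta_u(g\circ A^\n)=(\Delta_{A^\n u}\,g)\circ A^\n.$$

We fix $\theta\in\,]0,1[$, write $\|\cdot\|_\theta$ for the H\"older norm, and fix a real function $f$ with $\|f\|_\theta<\infty$ and $\mu(f)=0$. A trigonometric polynomial has degree at most $K$ if its frequencies satisfy $|\xi|\le K$. For $K\ge2$, let $g^{[K]}$ be the convolution of $g$ with the largest $\rho$-dimensional Fej\'er kernel of degree at most $K$ (of the same order in each variable). We have $\|g^{[K]}\|_\theta\le\|g\|_\theta$ and $\|g-g^{[K]}\|_\infty\le CK^{-\theta}\|g\|_\theta$.

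\begin{defn}
A {\it weight of size $N$} is a function $R$ from $\cC_N=\{0,\dots,N-1\}^d$ to $[-1,1]$. We put
$$S(g)=\sum_\n R(\n)\,g\circ A^\n,\quad S=S(f),\quad\sigma=\|S\|_2,\quad\phi(t)=\int e^{itS}d\mu.$$
\end{defn}

The positive constants $c,C$ never depend on $N$, $R$ or $t$. They may depend on the action, on $\theta$, on $f$ and on auxiliary parameters such as the order of a moment. The numbers $\alpha,\beta,\eps,b,k$ introduced below depend only on the action and on $\theta$. A quantity is {\it negligible} if it is $O(N^{-a})$ for every $a$. In the proofs $N$ is assumed large.

\subsection{\bf Lyapunov forms and translations}

Let $\F$ be a number field containing the eigenvalues of the $A_i$. We triangularize the $B^\n$ on their joint generalized eigenspaces. This gives a basis $\zeta_1,\dots,\zeta_\rho$ of linear forms on $\F^\rho$, with algebraic integer coefficients, and homomorphisms $\lambda_j:\Z^d\to\F^*$, such that
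\begin{equation}\label{triang}
\zeta_j(B^\n\xi)=\lambda_j(\n)\Big(\zeta_j(\xi)+\sum_{i<j}q_{ij}(\n)\,\zeta_i(\xi)\Big).
\end{equation}
Here $q_{ij}$ is a polynomial of degree less than $\rho$, which is zero unless $\lambda_i=\lambda_j$.

Let $\cV$ be a finite set of places of $\F$, containing the archimedean ones, outside which all the $\lambda_j(\n)$ are units. The absolute value $|\cdot|_v$ extends the usual real or $p$-adic one. By the product formula,
\begin{equation}\label{liouv}
c\,|\xi|^{-[\F:\Q]}\le|\zeta_j(\xi)|_v\le C|\xi|\qquad(\xi\in\Z^\rho,\ \zeta_j(\xi)\ne0,\ v\in\cV).
\end{equation}
For $\xi\ne0$, let $j$ be the first index with $\zeta_j(\xi)\ne0$. We call $(\zeta,\lambda)=(\zeta_j,\lambda_j)$ the {\it leading pair} of $\xi$. It satisfies $\zeta(B^\n\xi)=\lambda(\n)\zeta(\xi)$. By total ergodicity $\lambda$ is injective, hence so is $\n\mapsto B^\n\xi$.

Fix one of the $\rho$ pairs $(\zeta,\lambda)$. Its {\it Lyapunov forms} are the linear forms $\chi_v$ on $\R^d$, $v\in\cV$, given by $\chi_v(\n)=\log|\lambda(\n)|_v$. The map $\n\mapsto(\chi_v(\n))_v$ is injective on $\Z^d$ with discrete image, by total ergodicity and Dirichlet's unit theorem. So the $\chi_v$ span the dual of $\R^d$. By the product formula they satisfy a linear relation with positive coefficients. Hence the convex cone which they generate is the whole dual, and for a constant $C_1\ge1$
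\begin{equation}\label{lyap}
|\chi_v(\n)|\le C_1|\n|,\qquad\min_v\chi_v(\n)\le-c|\n|.
\end{equation}

The next lemma belongs to the theory of positive bases (cf.\ \cite{Da54}).

\begin{lem}\label{geom}
There are a subset $\cU\subset\cV$, possibly empty, two places $v_+,v_-$ and a unit vector $\w\in\R^d$ such that:

a) $\chi_v\ne0$ and $\chi_v(\w)=0$ for $v\in\cU$, while $\chi_{v_+}(\w)>0>\chi_{v_-}(\w)$;

b) the set $\{\n\in\R^d:\chi_v(\n)\ge-1\text{ for all }v\in\cU\cup\{v_+,v_-\}\}$ is bounded.
\end{lem}

\begin{proof}
Among the families of non-zero forms whose cone is a proper linear subspace, choose one, $(\chi_v)_{v\in\cU_0}$, for which this subspace $W$ has maximal dimension. The empty family is allowed. The forms outside $W$ satisfy a relation modulo $W$ with positive coefficients. Let $\cU_1$ index a minimal non-empty subfamily of them with such a relation. Then $|\cU_1|\ge2$. Up to a scalar, this is the only relation modulo $W$ among the forms of $\cU_1$, since a second one could be used to cancel a coefficient while keeping the others non-negative.

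The cone generated by $\cU_0\cup\cU_1$ is a subspace larger than $W$, hence is the whole dual. This gives b) for $\cU=(\cU_0\cup\cU_1)\setminus\{v_+,v_-\}$, where $v_\pm$ are two elements of $\cU_1$. The forms of $\cU$ span a hyperplane. Take $\w$ in its annihilator. The relation shows that $\chi_{v_+}(\w)$ and $\chi_{v_-}(\w)$ have opposite signs, and they are not both zero.
\end{proof}

Let $\psi_v$ be a non-trivial continuous character of the completion $\F_v$. We have $|\psi_v(y)-1|\le C|y|_v$. If $z$ is uniformly distributed in the ball $|z|_v\le r$, then
\begin{equation}\label{ball}
|\E\,\psi_v(zy)|\le C\,(r|y|_v)^{-1}.
\end{equation}
For $\p\in\Z^d$ and $z\in\F_v$, define a point $u_v(\p,z)\in\T^\rho$ by
$$e_\xi\big(u_v(\p,z)\big)=\psi_v\big(z\,\zeta(B^{-\p}\xi)\big),\qquad\xi\in\Z^\rho.$$
It depends additively on $z$, and $A^\n u_v(\p,z)=u_v(\p-\n,z)$ for $\n\in\N^d$. Applying (\ref{triang}) to the vectors of the canonical basis, we get
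\begin{equation}\label{transl}
\dist\big(A^\n u_v(\p,z),0\big)\le C\,|z|_v\,(1+|\n-\p|)^\rho\,e^{\chi_v(\n-\p)}.
\end{equation}

\subsection{\bf Cumulants and variance}

A vanishing sum of vectors is called {\it minimal} if none of its non-empty proper subsums vanishes. Every vanishing sum splits into minimal ones. We write $\kappa_r(Y)$ for the cumulant of order $r$ of a random variable $Y$. The next two lemmas are proved in Sect.~\ref{append}.

\begin{lem}\label{units}
Let $K\ge2$, $\n_i\in\N^d$ and $\xi_i\in\Z^\rho$ with $|\xi_i|\le K$. If $\sum_{i=1}^rB^{\n_i}\xi_i$ is a minimal vanishing sum, then $|\n_i-\n_j|\le C_r\log K$ for all $i,j$.
\end{lem}

\begin{lem}\label{cumul}
a) Let $g_1,\dots,g_r$ be trigonometric polynomials of degree at most $K$. Let $\{1,\dots,r\}=I\sqcup I'$, with $|\n_i-\n_{i'}|>C_r\log K$ for $i\in I$, $i'\in I'$. Then $\prod_Ig_i\circ A^{\n_i}$ and $\prod_{I'}g_i\circ A^{\n_i}$ are uncorrelated, in the sense that the integral of their product is the product of their integrals.

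b) Let $\Phi=\sum_\n g_\n\circ A^\n$ be a finite sum, with real $g_\n$ of mean zero. For $r\ge2$ and $\omega\in\Z^\rho$,
$$|\kappa_r(\Phi)|\le C_r\sum\|g_\n\|_\theta^r,\quad\|\Phi\|_r^2\le C_r\sum\|g_\n\|_\theta^2,\quad|\hat\Phi(\omega)|\le C\max\|g_\n\|_\theta.$$

c) $\int f\circ A^\n\cdot f\circ A^\m\,d\mu=O(e^{-c|\n-\m|})$.
\end{lem}

In particular $\sigma^2\le C\sum R(\n)^2\le CN^d$. By interpolation $\|f-f^{[K]}\|_{\theta/2}\le CK^{-\theta/2}$, so b), with the exponent $\theta/2$, gives
\begin{equation}\label{tail}
\|S(f-f^{[K]})\|_r\le C_r\,N^{d/2}K^{-\theta/2}.
\end{equation}

By c), $f$ has a continuous spectral density $\varphi_f\ge0$ on $\T^d$, and $\sigma^2=\int|\hat R|^2\varphi_f$, where $\hat R(\s)=\sum R(\n)e^{2\pi i\langle\n,\s\rangle}$. The number $\varphi_f(\0)$ is the asymptotic variance along F\o lner sequences (see \cite[Sect.~1]{CC14}). If $R\ge0$, then $|\hat R(\s)|\ge\frac12\sum R$ for $|\s|\le c/N$. Therefore
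\begin{equation}\label{varlow}
\sigma^2\ge c\,N^{-d}\Big(\sum R(\n)\Big)^2\qquad\text{if }R\ge0\text{ and }\varphi_f(\0)>0.
\end{equation}

\section{\bf The characteristic function near the origin}\label{small}

Put $\beta=\theta/(800(\rho+1))$ and $T=N^{-d/2+\beta}$.

\begin{prop}\label{near}
For every $a>0$ there is an integer $D$ with the following property. For every weight of size $N$, there is a polynomial $P$ of degree at most $D$ such that
$$\phi(t)=e^{-\sigma^2t^2/2}P(t)+O(N^{-a}),\qquad|t|\le T.$$
\end{prop}

In this section $|t|\le T$, and
$$K=N^{1/(100(\rho+1))},\qquad L=N^{1/2},\qquad M=\lceil N^{1/40}\rceil.$$
Thus $K^{-\theta/2}=N^{-4\beta}$. The spectrum of $S^0=S(f^{[K]})$ lies in the symmetric set
$$\Omega=\{B^\n\xi:\ \n\in\cC_N,\ \xi\in\Z^\rho,\ 0<|\xi|\le K\},$$
and the Fourier coefficients of $S^0$ are bounded, by Lemma \ref{cumul}.

\subsection{\bf Counting frequencies}

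\begin{lem}\label{count}
Uniformly in $y\in\R$, $H\ge L$ and $\eta\in\Z^\rho$:

a) $\#\{\omega\in\Omega:\ y\le\log|\omega|\le y+H\}\le CK^\rho N^{d-1}H$;

b) $\#\{\omega\in\Omega:\ |\omega|\ge e^y,\ |\omega+\eta|\le e^{y+L}\}\le CK^\rho N^{d-1/2}$;

c) at most $C_rN^{d+r/100}$ elements of $\Omega^r$ form a minimal vanishing sum.
\end{lem}

\begin{proof}
For a) and b) we fix $\xi$ and count the $\n$ for which $\omega=B^\n\xi$ is suitable.

a) Let $v$ be archimedean. By (\ref{triang}) and (\ref{liouv}),
$$\log|B^\n\xi|=\max_{j:\ \zeta_j(\xi)\ne0}\log|\lambda_j(\n)|_v+O(\log N).$$
For the lower bound, use for each homomorphism $\lambda$ the first $j$ with $\lambda_j=\lambda$ and $\zeta_j(\xi)\ne0$. If the maximum is attained by a non-zero linear form, $\n$ lies in one of at most $\rho$ slabs of width $O(H)$. Otherwise $|B^\n\xi|\le N^C$, and $|\n|\le C\log N$ by Lemma \ref{units} with $r=2$.

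b) The $\omega$ with $|\omega|\le e^{y+3L}$ are counted by a). For $\p\ne\0$, write $\p=\p^+-\p^-$ with $\p^\pm\in\N^d$ and $|\p^\pm|\le|\p|$. The integer matrix $B^{\p^-}-B^{\p^+}$ is non-singular, so $\|(I-B^\p)^{-1}\|\le e^{C|\p|}$. Two of the remaining solutions, $\omega=B^\n\xi$ and $\omega'=B^\m\xi$, therefore satisfy
$$e^{-C|\m-\n|}|\omega|\le|\omega-\omega'|\le2e^{-2L}|\omega|.$$
Their indices are $cL$-separated, so there are at most $C(N/L)^d\le CN^{d-1/2}$ of them.

c) By Lemma \ref{units} the number is at most $C_rN^d(K^\rho\log^dN)^r$.
\end{proof}

Choose $H=CN/M$ such that $|\omega|<e^{MH}$ on $\Omega$. For $1\le l\le M$ let
$$\Omega_l=\{\omega\in\Omega:\ e^{(l-1)H}\le|\omega|<e^{lH}\}.$$
Let $S_l$ be the part of the Fourier series of $S^0$ carried by $\Omega_l$, and $s_l=\|S_l\|_2$. Then $s^2:=\|S^0\|_2^2=\sum s_l^2$. By Lemma \ref{count} a),
\begin{equation}\label{pair}
T^2|\Omega_l|\le CN^{2\beta}K^\rho/M\le CN^{-1/100}.
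\end{equation}
We can write $S_l=\sum_{\cC_N}g_\n\circ A^\n$ with real $g_\n$ of mean zero and $\|g_\n\|_\theta\le CK^{\rho+1}=CN^{1/100}$. Since
\begin{equation}\label{big}
T^rN^{d+r/100}\le N^{-r/10}\qquad(r\ge3),
\end{equation}
Lemma \ref{cumul} gives $t^r\kappa_r(S_l)=O(N^{-r/10})$ for $r\ge3$. With (\ref{pair}), it follows that $\|tS_l\|_r\le C_rN^{-1/200}$ for every $r$.

\subsection{\bf Expansion along the blocks}

Fix an integer $J$. Let $Y_l$ be the sum of the terms of degrees $1,\dots,J$ in the Taylor series in $t$ of $\exp(itS_l+s_l^2t^2/2)$. The previous bounds give
\begin{equation}\label{taylor}
\|e^{itS_l+s_l^2t^2/2}-1-Y_l\|_2\le CN^{-J/200},\qquad\mu(Y_l)=O(N^{-1/10}).
\end{equation}
For the second one, note that $\mu(Y_l)$ is the corresponding part of the series of $\exp\big(\sum_{r\ge3}\kappa_r(S_l)(it)^r/r!\big)$.

Let $\Pi_l$ be the orthogonal projection on the frequencies of norm at most $e^{(l-1)H+L}$. Given $\eta\in\Z^\rho$ and $M\ge l_1>\dots>l_j\ge1$, define
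$$Q_\emptyset=e_\eta,\qquad Q_{l_1\dots l_j}=\Pi_{l_j}\big(Y_{l_j}\,Q_{l_1\dots l_{j-1}}\big).$$
These functions are polynomials in $t$ of degree at most $jJ$.

\begin{lem}\label{wick}
Uniformly in $\eta$, $\|Q_{l_1\dots l_j}\|_2\le C_{j,J}\,N^{-j/20}$.
\end{lem}

\begin{proof}
The function $Y_l$ is the sum of $\mu(Y_l)$ and of a combination, with bounded coefficients, of the functions $(tS_l)^r-\mu((tS_l)^r)$, $1\le r\le J$. Expand $Q_{l_1\dots l_j}$ accordingly and bound all Fourier coefficients by their moduli. A constant term $\mu(Y_l)$ contributes a factor $O(N^{-1/10})$, and the corresponding projection can be dropped. It is therefore enough to treat the products with no constant term.

Let $I=I_1\sqcup\dots\sqcup I_j$, with $1\le|I_i|\le J$. Call $(\omega_x)_{x\in I}$ {\it admissible} if, for every $i$,
\begin{equation}\label{adm}
\omega_x\in\Omega_{l_i}\ \ (x\in I_i),\qquad\sum_{I_i}\omega_x\ne0,\qquad\Big|\eta+\sum_{I_1\cup\dots\cup I_i}\omega_x\Big|\le e^{(l_i-1)H+L}.
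\end{equation}
By Parseval's identity, we must show that $T^{2|I|}$ times the number of pairs of admissible families with equal sums is $O(N^{-j/10})$.

Index the second family by a copy $I'$ of $I$ and change its sign. The total sum vanishes, so $I\sqcup I'$ splits into parts carrying minimal vanishing sums. There are boundedly many partitions, and we fix one. To each part of size $r$ we attach the factor $T^r$ times the number of choices for its frequencies. If $r\ge3$, this factor is $O(N^{-r/10})$, by Lemma \ref{count} c) and (\ref{big}). If $r=2$, it is $O(1)$ by (\ref{pair}).

A part of size two contained in $I$ lies in a single $I_i$, because the $\Omega_{l_i}$ are symmetric and disjoint. As the sum over $I_i$ is not zero, $I_i$ is not a union of such parts. So either $I_i$ meets a part of size at least three, or it contains an element $x_i$ paired with an element of $I'$. The indices $i$ of the first kind gain $N^{-1/10}$ each. For the other indices, choose the frequencies $\omega_{x_i}$ after those of all the other parts, in increasing order of $i$. When $\omega_{x_i}$ is chosen, it is the only unknown in the last condition of (\ref{adm}). By Lemma \ref{count} b), the factor of its part is at most $CT^2K^\rho N^{d-1/2}\le CN^{-1/10}$. Thus every $i$ gains $N^{-1/10}$.
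\end{proof}

\begin{proof}[Proof of Proposition \ref{near}]
Put
$$Z_l=\exp\Big(it\sum_{i\le l}S_i-\frac{t^2}2\sum_{i>l}s_i^2\Big).$$
Then $|Z_l|\le1$, $Z_0=e^{-s^2t^2/2}$, $Z_M=e^{itS^0}$ and $Z_l=Z_{l-1}e^{itS_l+s_l^2t^2/2}$. The gradient of $Z_{l-1}$ is bounded by $N^Ce^{(l-1)H}$. Hence $|\int e_\omega Z_{l-1}d\mu|\le N^Ce^{-L}$ for every frequency $\omega$ removed by $\Pi_l$. For $Q=Q_{l_1\dots l_j}$, the sum of the moduli of the Fourier coefficients of $Y_lQ$ is at most a power of $N$. Telescoping and using (\ref{taylor}), we get (with $l_0=M+1$)
$$\int Q\,Z_{l_j-1}\,d\mu=Z_0\,\mu(Q)+\sum_{l<l_j}\int Q_{l_1\dots l_jl}\,Z_{l-1}\,d\mu+O(MN^{-J/200}).$$
We iterate this identity $j_0$ times, starting from $Q_\emptyset$, and bound the last terms by Lemma \ref{wick}:
$$\int e_\eta\,e^{itS^0}d\mu=Z_0\sum_{j<j_0}\ \sum_{l_1>\dots>l_j}\mu(Q_{l_1\dots l_j})+O\big(M^{j_0}N^{-j_0/20}+M^{j_0}N^{-J/200}\big).$$
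Choose $j_0$ large, then $J$ large. For every $a'$, this gives polynomials $P_\eta$, of degree bounded in terms of $a'$, such that uniformly in $\eta$
\begin{equation}\label{eta}
\int e_\eta\,e^{itS^0}d\mu=e^{-s^2t^2/2}P_\eta(t)+O(N^{-a'}).
\end{equation}

Now let $K'=N^{(a+d)/\theta}$ and $U=S(f^{[K']}-f^{[K]})$. Then $\|S-S^0-U\|_\infty=O(N^{-a})$, and $\|tU\|_r\le C_rN^{-3\beta}$ by (\ref{tail}). So, for $r_0$ large,
$$\phi(t)=\sum_{r<r_0}\frac{(it)^r}{r!}\int U^re^{itS^0}d\mu+O(N^{-a}).$$
The sum of the moduli of the Fourier coefficients of $U^r$ is at most $N^{C(a)}$. By (\ref{eta}) with $a'=a+C(a)$, we have $\phi(t)=e^{-s^2t^2/2}P(t)+O(N^{-a})$ with $P$ of bounded degree.

Finally $(\sigma^2-s^2)t^2=O(N^{-2\beta})$ by (\ref{tail}). Since $|\phi|\le1$, the function $e^{-\sigma^2t^2/2}P(t)$ is bounded for $|t|\le T$. We may therefore replace $e^{(\sigma^2-s^2)t^2/2}$ by a Taylor polynomial of bounded degree, with an error $O(N^{-a})$.
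\end{proof}

\section{\bf Decay of the characteristic function}\label{large}

\begin{prop}\label{decay}
There are $\alpha\in\,]0,\frac1{16}]$, $\eps>0$ and an integer $k$ such that, if $\sigma^2\ge N^{d-\eps}$, then $\phi(t)$ is negligible, uniformly for $T\le|t|\le N^{2\alpha}$. If $f$ is of class $C^k$, the same is true for $T\le|t|\le N^a$, for every fixed $a$.
\end{prop}

\subsection{\bf A triangular chain of differences}

The following inequality involves no dynamics.

\begin{lem}\label{chain}
Let $G$ be a continuous real function on $\T^\rho$ and let $u_l^+,u_l^-\in\T^\rho$, $1\le l\le M$. Put $\gamma_l=|1-\exp(i\Delta_{u_l^+}\Delta_{u_l^-}G)|^2$. Then
\begin{align*}
\Big|\int e^{iG}d\mu\Big|\le{}&\sup_{y_1,\dots,y_M\in\T^\rho}\Big(\int\exp\Big(-\frac1{16}\sum_l\gamma_l(x+y_l)\Big)d\mu(x)\Big)^{1/4}\\
&+\sum_{l>l'}\|\Delta_{u_l^+}\Delta_{u_{l'}^-}G\|_\infty.
\end{align*}
\end{lem}

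\begin{proof}
Let $\epsilon_l,\epsilon'_l$ be independent and uniform on $\{0,1\}$. Put $V_l=\sum_{i\le l}\epsilon_iu_i^+$ and $W_l=\sum_{i\ge l}\epsilon'_iu_i^-$. We have $\int e^{iG}d\mu=\int\E\,e^{iG(x+V_M+W_1)}d\mu(x)$. Fix $x$ and write
$$G(x+V_M+W_1)=G(x+W_1)+\sum_l\epsilon_l\,\Delta_{u_l^+}G(x+V_{l-1}+W_1).$$
In the term of index $l$ we replace $W_1$ by $W_l$. The total error is at most the last sum in the statement. The new term $g_l=\epsilon_l\Delta_{u_l^+}G(x+V_{l-1}+W_l)$ depends only on $\epsilon_i$, $i\le l$, and $\epsilon'_i$, $i\ge l$. Define
$$h_0=e^{iG(x+W_1)},\qquad h_l=\E_{\epsilon'_l}\big(e^{ig_l}h_{l-1}\big).$$
Then $h_l$ depends only on $\epsilon_i$, $i\le l$, and $\epsilon'_i$, $i>l$. The quantity to estimate is $\E\big(h_0\prod e^{ig_l}\big)=\E\,h_M$.

When the variables other than $\epsilon_l,\epsilon'_l$ are fixed, $h_l$ is obtained from $h_{l-1}$ by a matrix
$$\frac12\begin{pmatrix}1&1\\e^{i\vartheta_0}&e^{i\vartheta_1}\end{pmatrix},\qquad\vartheta_1-\vartheta_0=\Delta_{u_l^+}\Delta_{u_l^-}G(x+V_{l-1}+W_{l+1}).$$
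Put $\tilde\gamma_l=\gamma_l(x+V_{l-1}+W_{l+1})$. The square of the norm of this matrix is
$$\tfrac12+\tfrac14|1+e^{i(\vartheta_1-\vartheta_0)}|=\tfrac12+\tfrac14\sqrt{4-\tilde\gamma_l}\le e^{-\tilde\gamma_l/16}.$$
Let $r_l=|h_l|^2/\E_{\epsilon'_l}|h_{l-1}|^2$, with $0/0=0$. Then $0\le r_l\le1$ and $\E_{\epsilon_l}r_l\le e^{-\tilde\gamma_l/16}$. Since $r_l$ does not depend on $\epsilon'_1,\dots,\epsilon'_l$, induction gives $|h_l|^2=\E_{\epsilon'_1,\dots,\epsilon'_l}(r_1\cdots r_l)$.

Integrating successively in $\epsilon_M,\dots,\epsilon_1$, we get $\E\prod r_le^{\tilde\gamma_l/16}\le1$. By the Cauchy--Schwarz inequality,
$$|\E\,h_M|^4\le\Big(\E\prod r_l\Big)^2\le\E\prod r_le^{-\tilde\gamma_l/16}\le\E\exp\Big(-\frac1{16}\sum\tilde\gamma_l\Big).$$
We conclude by integrating in $x$ and using H\"older's inequality.
\end{proof}

\subsection{\bf Ergodic sums are not lattice valued}

The next lemma is the reason why no aperiodicity assumption is needed. Its bounds do not depend on the number of terms.

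\begin{lem}\label{nonlattice}
There are $b\ge2$ and an integer $k$ with the following property. Let $\Phi=\sum_\n g_\n\circ A^\n$ be a finite sum, with real $g_\n$ and $\|g_\n\|_\theta\le C$. Suppose that $|\hat\Phi(B^\p\xi)|\ge\delta$, where $0<\delta<1$, $\p\in\N^d$, $\xi\in\Z^\rho$ and $0<|\xi|\le1/\delta$. Then
$$\int|1-e^{it\Phi}|^2d\mu\ge c\,\delta^b\min(t^2,|t|^{-b}).$$
If the $g_\n$ are bounded in $C^k$, the right hand side can be replaced by $c\,\delta^b\min(t^2,1)$.
\end{lem}

\begin{proof}
The exponents $b_1,b_2,\dots$ below depend only on the action and on $\theta$. We use the leading pair of $\xi$. By (\ref{ball}) and (\ref{liouv}), for each $v\in\cV$ there is $z_v$ with $|z_v|_v\le C\delta^{-b_1}$ and $|\psi_v(z_v\zeta(\xi))-1|\ge1$. Let $u_v=u_v(\p,z_v)$ and
$$\Psi=\Big(\prod_{v\in\cV}\Delta_{u_v}^{j}\Big)\Phi=\sum_\n h_\n\circ A^\n,$$
with $j=1$ in the H\"older case and $j=k-1$ in the smooth case. Then $|\hat\Psi(B^\p\xi)|\ge\delta$. The function $\Psi$ is a signed sum of boundedly many translates of $\Phi$, so $\|1-e^{it\Psi}\|_2\le C\|1-e^{it\Phi}\|_2$. It is enough to treat $\Psi$.

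By (\ref{lyap}) and (\ref{transl}), for each $\n$ one of the points $A^\n u_v$ is within $C\delta^{-b_1}e^{-c_0|\n-\p|}$ of $0$, where $c_0>0$ depends only on the action. Hence, in the two cases respectively,
\begin{gather*}
\|h_\n\|_\infty\le C\delta^{-b_1}e^{-c_0\theta|\n-\p|}\ \text{ and }\ \|h_\n\|_\theta\le C,\\
\|h_\n\|_{C^1}\le C\delta^{-jb_1}e^{-jc_0|\n-\p|}.
\end{gather*}
Let $y=\xi/(2|\xi|^2)\in\R^\rho$ and $F_x(s)=\Psi(x+sA^{-\p}y)$, $0\le s\le1$. We have $|A^{\n-\p}y|\le e^{b_2|\n-\p|}$. In the smooth case, choose $k$ such that $jc_0>b_2$ and sum over $\n$. In the H\"older case, first take a weighted geometric mean of the two bounds for $h_\n(A^\n x+sA^{\n-\p}y)-h_\n(A^\n x+s'A^{\n-\p}y)$, with a small weight on the H\"older bound. We obtain
$$|F_x(s)-F_x(s')|\le\Lambda|s-s'|^{\theta'},\qquad\Lambda=C\delta^{-b_3},$$
where $\theta'\in\,]0,1]$ depends only on the action and on $\theta$, and $\theta'=1$ in the smooth case.

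Since $e_{B^\p\xi}(A^{-\p}y)=-1$, we have $\int|F_x(1)-F_x(0)|\,d\mu(x)\ge2\delta$. So $|F_x(1)-F_x(0)|\ge\delta$ on a set of measure at least $\delta/\Lambda$. Let $x$ be in this set and $|t|\ge20/\delta$. The continuous function $tF_x$ crosses at least $|t|\delta/4\pi$ of the intervals $[\frac\pi2,\frac{3\pi}2]+2\pi\Z$. Each crossing takes a time at least $(|t|\Lambda)^{-1/\theta'}$, during which $|1-e^{itF_x}|^2\ge2$. By translation invariance of $\mu$,
$$\int|1-e^{it\Psi}|^2d\mu=\int\!\!\int_0^1|1-e^{itF_x(s)}|^2\,ds\,d\mu(x)\ge c\,\delta^{b_4}|t|^{1-1/\theta'}.$$
For $0<|t|<20/\delta$, apply this to $mt$ with $m=\lceil20/(\delta|t|)\rceil$, and use $|1-e^{imt\Psi}|\le m|1-e^{it\Psi}|$. This gives the lower bound $c\,\delta^{b_5}t^2$.
\end{proof}

\subsection{\bf Proof of Proposition \ref{decay}}

Take $b$ and $k$ from Lemma \ref{nonlattice}, and put $\alpha=1/(8b)$. The number $\eps$ will be subject to finitely many smallness conditions.

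{\it 1) An orbit with many large coefficients.} Let $K=N^{2\eps/\theta}$ and $\delta=N^{-2\eps}K^{-\rho}$. By (\ref{tail}), $\|S(f-f^{[K]})\|_2\le\sigma/2$. So the frequencies $B^\n\xi$, $\n\in\cC_N$, $0<|\xi|\le K$, carry at least half of $\sum|\hat S(\omega)|^2$. For one such $\xi$, fixed from now on,
$$\sum_{\n\in\cC_N}|\hat S(B^\n\xi)|^2\ge cN^{d-\eps}K^{-\rho}=cN^\eps\delta N^d.$$
As $\hat S$ is bounded, the set $E=\{\n\in\cC_N:|\hat S(B^\n\xi)|\ge\delta\}$ has at least $\delta N^d$ elements. Also $|\xi|\le1/\delta$. Let $(\zeta,\lambda)$ be the leading pair of $\xi$, let $y_\n=\lambda(\n)\zeta(\xi)$, and take $\cU,v_\pm,\w$ from Lemma \ref{geom}.

{\it 2) Cells along a line.} We choose two scales:

\quad Case I, $|t|\le N^{-2\alpha}$: \ $t^2L^d=\delta^4$ and $H=LN^{\beta/d}$.

\quad Case II, $|t|>N^{-2\alpha}$: \ $L=N^{1/4}$ and $H=N^{1/2}$.

Take $\eps$ so small that $\delta\ge N^{-\alpha/(2d)}$. In Case I we then have $N^{2\alpha/d}\le L\le N^{1-2\beta/d}$, so that $N/H\ge N^{\beta/d}$. In both cases $\delta\ge L^{-1/4}$, and $L$, $H/L$, $N/H$ exceed a fixed positive power of $N$.

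Consider the balls of radius $L$ centered at $\p_0+jH\w$, $1\le j\le N/H$. If $\p_0$ is uniform in $[-3N,3N]^d$, each ball contains on average at least $c\delta L^d$ points of $E$, and it never contains more than $CL^d$. So, for some $\p_0$, there are $M\ge c\delta N/H$ of these centers, $\p_1,\dots,\p_M$, in increasing order along $\w$, such that
$$E_l=\{\n\in E:|\n-\p_l|\le L\}\quad\text{satisfies}\quad|E_l|\ge c\delta L^d.$$

Put $u_v(z)=u_v(\0,z)$ and $r_{v,l}=\exp(2C_1L-\chi_v(\p_l))$. For $v\in\cU$, the radius $r_{v,l}=r_v$ does not depend on $l$. By (\ref{transl}), (\ref{lyap}) and (\ref{liouv}),
\begin{gather}
\dist(A^\n u_v(z),0)\le e^{-L}\ \text{ if }\ |z|_v\le2r_{v,l},\ \n\in\cC_N,\ \chi_v(\n-\p_l)<-4C_1L,\label{out}\\
r_{v,l}\,|y_\n|_v\ge e^{L/2}\ \text{ if }\ \n\in E_l.\label{in}
\end{gather}
Moreover $e_{B^\n\xi}(u_v(z))=\psi_v(zy_\n)$.

{\it 3) The differences indexed by $\cU$.} If $u,u'$ are independent random points with the same law, the Cauchy--Schwarz inequality gives, for a real function $g$,
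$$\Big|\int e^{ig}d\mu\Big|^2\le\int|\E\,e^{ig(x+u)}|^2d\mu(x)=\E\int e^{i\Delta_{u-u'}g}d\mu.$$
Let $z_v$, $v\in\cU$, be independent, each one being the difference of two independent uniform points of the ball $|z|_v\le r_v$. Iterating the inequality, we get
\begin{equation}\label{CS}
|\phi(t)|^{2^{|\cU|}}\le\E\,\Big|\int e^{itG}d\mu\Big|,\qquad G=\Big(\prod_{v\in\cU}\Delta_{u_v(z_v)}\Big)S.
\end{equation}
Put $W(\n)=\prod_{v\in\cU}|\psi_v(z_vy_\n)-1|^2$. We claim that, outside an event of negligible probability,
\begin{equation}\label{good}
\sum_{\n\in E_l}W(\n)\ge\tfrac12|E_l|\qquad\text{for all }l.
\end{equation}
Indeed, $W(\n)-2^{|\cU|}$ is a fixed linear combination of the variables $X_\n=\prod_v\psi_v(\epsilon_vz_vy_\n)$, where the $\epsilon_v\in\{0,\pm1\}$ are not all zero. Fix such a variable, a place $v$ with $\epsilon_v\ne0$, and an integer $q$. Since $\chi_v\ne0$, a slab on which $\chi_v$ varies by a bounded amount contains $O(L^{d-1})$ points of $E_l$. So $E_l$ splits into $O(L^{d-1})$ groups, in each of which the ratios of successive values of $|y_\n|_v$ exceed a large constant depending on $q$.

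Within a group $E'$, a sum $\sum_{i\le q}(y_{\n_i}-y_{\m_i})$ has absolute value at least $c\min_{E'}|y_\n|_v$, unless $(\m_i)$ is a permutation of $(\n_i)$. By (\ref{ball}) and (\ref{in}), it follows that $\E|\sum_{E'}X_\n|^{2q}\le C|E'|^q$. Summing over the groups,
$$\Big\|\sum_{E_l}X_\n\Big\|_{2q}\le C(L^{d-1}|E_l|)^{1/2}\le CL^{d-1/2}\le CL^{-1/4}|E_l|.$$
As $q$ is arbitrary, Markov's inequality proves the claim. We now fix $(z_v)$ satisfying (\ref{good}). By (\ref{CS}), it suffices to show that $\int e^{itG}d\mu$ is negligible, uniformly in this choice.

{\it 4) The chain.} Let $u_l^\pm=u_{v_\pm}(z_l^\pm)$, with $|z_l^\pm|_{v_\pm}\le r_{v_\pm,l}$, and $\Phi_l=\Delta_{u_l^+}\Delta_{u_l^-}G$. We have
$$|\hat\Phi_l(B^\n\xi)|^2=|\hat S(B^\n\xi)|^2\,W(\n)\,|\psi_{v_+}(z_l^+y_\n)-1|^2\,|\psi_{v_-}(z_l^-y_\n)-1|^2.$$
For $\n\in E_l$, each of the last two factors has average at least $1$ over its ball, by (\ref{ball}) and (\ref{in}). We can therefore choose $z_l^\pm$ such that
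\begin{equation}\label{mass}
\sum_{\n\in E_l}|\hat\Phi_l(B^\n\xi)|^2\ge\tfrac12\delta^2|E_l|.
\end{equation}

Write $\Phi_l=\sum_\n g_{l,\n}\circ A^\n$, where $g_{l,\n}$ is $R(\n)$ times an iterated difference of $f$. These functions have mean zero and bounded H\"older norms (and bounded $C^k$ norms if $f\in C^k$). By (\ref{out}), $\|g_{l,\n}\|_\infty\le Ce^{-\theta L}$ unless
\begin{equation}\label{cell}
\chi_v(\n-\p_l)\ge-4C_1L\quad\text{for all }v\in\cU\cup\{v_+,v_-\}.
\end{equation}
By Lemma \ref{geom} b), (\ref{cell}) implies $|\n-\p_l|\le C_2L$, for a constant $C_2\ge1$. Let $\Phi_l^0$ be the sum restricted to this ball. Then $\|\Phi_l-\Phi_l^0\|_\infty\le e^{-cL}$.

Next let $l>l'$. In $\Delta_{u_l^+}\Delta_{u_{l'}^-}G$, the term of index $\n$ is $O(e^{-\theta L})$ unless (\ref{cell}) holds for $v\in\cU\cup\{v_+\}$ and $\chi_{v_-}(\n-\p_{l'})\ge-4C_1L$. Since $\chi_{v_-}(\w)<0$, the last inequality gives $\chi_{v_-}(\n-\p_l)\ge cH-4C_1L$. Then (\ref{cell}) holds for $v_-$ too, so $|\n-\p_l|\le C_2L$. These two conclusions are incompatible, because $H/L$ is large. Hence
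\begin{equation}\label{tri}
\|\Delta_{u_l^+}\Delta_{u_{l'}^-}G\|_\infty\le e^{-cL}\qquad(l>l').
\end{equation}

{\it 5) The mean contraction.} Let $\gamma_l=|1-e^{it\Phi_l}|^2$ and $\Gamma=\sum_l\mu(\gamma_l)$.

In Case I, (\ref{mass}) gives $\|\Phi_l\|_2^2\ge c\delta^3L^d$. Lemma \ref{cumul} b), applied to $\Phi_l^0$, gives $\|\Phi_l\|_4^4\le CL^{2d}$. From $|1-e^{iy}|^2\ge y^2-y^4/12$ and $t^2L^d=\delta^4$, we get $\mu(\gamma_l)\ge c\delta^7-C\delta^8$. Hence $\Gamma\ge c\delta^8N^{\beta/d}$.

In Case II, (\ref{mass}) provides $\p\in E_l$ with $|\hat\Phi_l(B^\p\xi)|\ge\delta/2$. Lemma \ref{nonlattice} gives $\mu(\gamma_l)\ge c\delta^bN^{-2\alpha b}=c\delta^bN^{-1/4}$, for $|t|\le N^{2\alpha}$ in general and with no upper bound on $|t|$ if $f\in C^k$. Hence $\Gamma\ge c\delta^{b+1}N^{1/4}$.

If $\eps$ is small enough, $\Gamma$ exceeds a fixed positive power of $N$ in both cases.

{\it 6) Concentration.} Let $x_1,\dots,x_M$ be arbitrary points of $\T^\rho$. Let $\m_l$ be the coordinatewise minimum of the $\n\in\cC_N$ with $|\n-\p_l|\le C_2L$. The function $|1-e^{it\Phi_l^0(x+x_l)}|^2$ has the form $g_l(A^{\m_l}x)$, with $0\le g_l\le4$ and $\|g_l\|_\theta\le e^{CL}$. We replace $g_l$ by $g_l^{[K']}$, with $K'=e^{C'L}$ and $C'$ large. This gives
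$$\gamma_l(x+x_l)=X_l(x)+O(e^{-cL}),\qquad X_l=g_l^{[K']}\circ A^{\m_l},\quad0\le X_l\le4.$$
The points $\m_l$ are $H/2$-separated, and $H/\log K'$ tends to infinity. By Lemma \ref{cumul} a), for fixed $q$ and large $N$, the mixed moments of order at most $2q$ of the $X_l$ are those of independent variables. The sum of their variances is $O(\Gamma)$. Rosenthal's inequality thus gives
$$\int\Big(\sum_l(X_l-\mu(X_l))\Big)^{2q}d\mu\le C_q\Gamma^q.$$
It follows that $\sum_l\gamma_l(x+x_l)\ge\Gamma/2$ outside a set of measure $O(\Gamma^{-q})$. As $q$ is arbitrary, $\int\exp\big(-\frac1{16}\sum_l\gamma_l(x+x_l)\big)d\mu(x)$ is negligible, uniformly in the $x_l$. By (\ref{tri}) and Lemma \ref{chain} applied to $tG$, the integral $\int e^{itG}d\mu$ is negligible. \qed

\section{\bf Limit theorems for weighted sums}\label{limit}

The Edgeworth polynomials $P_j$ of $S$ are defined by the formal identity
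$$\exp\Big(\sum_{r\ge3}\frac{\kappa_r(S)}{\sigma^r}\,\frac{z^r}{r!}\,u^{r-2}\Big)=\sum_{j\ge0}P_j(z)\,u^j.$$
Let $\cG_m$ be the function, vanishing at $-\infty$, whose derivative has Fourier transform $e^{-\tau^2/2}\sum_{j\le m}P_j(i\tau)$. Thus $\cG_0$ is the standard normal distribution function and
$$\cG_1(y)=\cG_0(y)+\frac{\kappa_3(S)}{6\sigma^3}\,(1-y^2)\,\frac{e^{-y^2/2}}{\sqrt{2\pi}}.$$
Put $h=N^d/\sigma^3$. This is of order $N^{-d/2}$ when $\sigma^2$ is of order $N^d$.

\begin{thm}\label{main}
Let $A_1,\dots,A_d$ generate a totally ergodic action by endomorphisms on $\T^\rho$ and let $0<\theta<1$. There are $\eps>0$, $\alpha>0$ and an integer $k$ with the following property. For every real $\theta$-H\"older function $f$ of mean zero, the estimates below hold uniformly over all $N\ge2$ and all weights $R$ of size $N$ such that $\sigma^2\ge N^{d-\eps}$.

a) {\rm (Berry--Esseen bound)}
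$$\sup_y|\mu(S\le\sigma y)-\cG_0(y)|\le C\,\sigma^{-3}\sum_\n|R(\n)|^3.$$

b) {\rm (Edgeworth expansion)}
$$\sup_y|\mu(S\le\sigma y)-\cG_1(y)|\le C\,N^{-d/2-\alpha}.$$

c) {\rm (Local limit theorem)} For every bounded interval $I$,
$$\Big|\sigma\,\mu(S\in I)-\frac1{\sqrt{2\pi}}\int_Ie^{-y^2/2\sigma^2}dy\Big|\le C\,(h\,|I|+N^{-\alpha}).$$

d) {\rm (Expansions of all orders)} If $f$ is of class $C^k$, then for every $m\ge0$
$$\sup_y|\mu(S\le\sigma y)-\cG_m(y)|\le C_m\,h^{m+1},$$
and c) holds with any positive number in place of $\alpha$.
\end{thm}

\begin{proof}
Take $\alpha,\eps,k$ from Proposition \ref{decay}, and decrease $\eps$ so that $\eps\le\min(\beta,2\alpha)$. Then
$$cN^{-d/2}\le h\le N^{-d/2+3\eps/2}\le N^{-1/4},\qquad\sigma T\ge N^{\beta/2}.$$
Since $\sigma^{-1}\le Ch$, Lemma \ref{cumul} gives $\kappa_r(S)/\sigma^r=O(h^{r-2})$ for $r\ge3$. So the moments of $S/\sigma$ are bounded. For $j\ge1$, the polynomial $P_j$ has coefficients $O(h^j)$ and involves only degrees from $j+2$ to $3j$.

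We first identify the polynomial of Proposition \ref{near}. Fix an integer $a$. In the variable $\tau=\sigma t$, that proposition reads
$$\phi(\tau/\sigma)=e^{-\tau^2/2}P(\tau)+O(N^{-a}),\qquad|\tau|\le\sigma T.$$
Let $P_*(\tau)=\sum_{j\le4a}P_j(i\tau)$, and let $D=D(a)$ bound the degrees of $P$ and $P_*$. The function $e^{\tau^2/2}\phi(\tau/\sigma)$ has Taylor series $\sum_jP_j(i\tau)$, and each of its derivatives is bounded on $[-1,1]$. By Taylor's formula at order $aD$, it equals $P_*(\tau)+O(N^{-a})$ for $|\tau|\le N^{-1/D}$. So $P-P_*=O(N^{-a})$ on this interval. After rescaling the interval, we see that the coefficients of $P-P_*$ are $O(N^{1-a})$. Therefore
$$\phi(\tau/\sigma)=e^{-\tau^2/2}P_*(\tau)+O(N^{1-a}),\qquad|\tau|\le\sigma T.$$

Now fix $m$ and let $\Theta(\tau)=\phi(\tau/\sigma)-e^{-\tau^2/2}\sum_{j\le m}P_j(i\tau)$. Let $X=\sigma N^{2\alpha}$ in the H\"older case, and $X=\sigma N^{d(m+1)}$ if $f\in C^k$. Since $a$ is arbitrary, the last formula and Proposition \ref{decay} give, for every $a$,
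$$|\Theta(\tau)|\le Ch^{m+1}|\tau|e^{-\tau^2/4}+O(N^{-a}),\qquad|\tau|\le X.$$
For $|\tau|\le N^{-a}$ we use instead the trivial bound $|\Theta(\tau)|\le C|\tau|$. Esseen's smoothing inequality \cite[XVI.3]{Fe71} yields
$$\sup_y|\mu(S\le\sigma y)-\cG_m(y)|\le\frac1\pi\int_{-X}^X\Big|\frac{\Theta(\tau)}\tau\Big|d\tau+\frac CX\le C\Big(h^{m+1}+\frac1X\Big).$$
This proves the expansion in d). With $m=1$ it proves b), because $h^2$ and $(\sigma N^{2\alpha})^{-1}$ are at most $N^{-d/2-\alpha}$.

For a), note that $|\cG_1-\cG_0|\le C\sigma^{-3}\sum|R|^3$ by Lemma \ref{cumul}. Moreover $\sigma^2\le C\sum R^2\le CN^{d/3}(\sum|R|^3)^{2/3}$, so $N^{-d/2}\le C\sigma^{-3}\sum|R|^3$, and a) follows from b).

Finally, c) and the last assertion of d) follow by subtracting the expansions at the endpoints of $I/\sigma$, since $\cG_m'-\cG_0'=O(h)$ and $\sigma\le CN^{d/2}$.
\end{proof}

\section{\bf Application to sums over sets, random walks and barycenters}\label{appl}

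In this section $f$ is H\"older and $\varphi_f(\0)>0$. For automorphisms and sufficiently regular $f$, this means that $f$ is not a sum of coboundaries of the $A_i$ \cite[Sect.~5]{CC14}.

\subsection{\bf Sums over sets}

\begin{cor}\label{sets}
Let $D_N\subset\cC_N$ with $\liminf|D_N|/N^d>0$, and $S_N=\sum_{\n\in D_N}f\circ A^\n$. For $N$ large,
$$\sup_y\big|\mu(S_N\le y\|S_N\|_2)-\cG_0(y)\big|\le C|D_N|^{-1/2}.$$
If $(D_N)$ is a F\o lner sequence and $V_N=\varphi_f(\0)|D_N|$, then for every bounded interval $I$
$$\sup_y\Big|\sqrt{2\pi V_N}\,\mu(S_N\in y+I)-|I|\,e^{-y^2/2V_N}\Big|\longrightarrow0.$$
If $f\in C^k$, the Edgeworth expansion of order $m$ holds with an error $O(|D_N|^{-(m+1)/2})$.
\end{cor}

\begin{proof}
By (\ref{varlow}), $\sigma^2\asymp N^d$, and $\sigma^2\sim V_N$ in the F\o lner case. Apply Theorem \ref{main}.
\end{proof}

{\bf An example.} Let $m_1<m_2<\cdots$ be the semigroup generated by $d$ multiplicatively independent integers greater than $1$. The exponents of its first $n$ elements are the lattice points of a simplex, so Corollary \ref{sets} applies to $\sum_{j\le n}f(m_jx)$.

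Take the integers $2^i3^j$ and $f(x)=\cos2\pi x$. Then $\sigma^2=n/2$, and $\kappa_3(S)$ is $\frac34$ times the number of solutions of $m_i+m_j=m_l$ with $l\le n$. By a classical result of Gersonides, the primitive solutions are $1+1=2$, $1+2=3$, $1+3=4$ and $1+8=9$, up to the order of the terms. So there are $7n+O(\sqrt n)$ solutions, and uniformly in $y$
$$\mu\Big(\sum_{j\le n}\cos2\pi m_jx\le y\sqrt{n/2}\Big)=\cG_0(y)+\frac{7\,(1-y^2)\,e^{-y^2/2}}{4\sqrt{\pi n}}+O\Big(\frac1n\Big).$$
In particular, the rate in Corollary \ref{sets} cannot be improved.

\subsection{\bf Quenched sums along a random walk}

Let the $A_i$ be automorphisms, with $d=1$ or $2$. Let $(Z_j)$ be a centered, genuinely $d$-dimensional r.w.\ on $\Z^d$ with finite variance. For a fixed trajectory, put $S_n=\sum_{j<n}f\circ A^{Z_j}$ and $\sigma_n=\|S_n\|_2$. When $d=2$, $\sigma_n^2$ is almost surely equivalent to a constant multiple of $n\log n$ \cite[Sect.~2]{CC14}.

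\begin{cor}
For almost every trajectory,
$$\sup_y|\mu(S_n\le\sigma_ny)-\cG_0(y)|\le n^{-d/4+o(1)}.$$
If $d=2$, or if $d=1$ and $f\in C^k$, then almost surely $\sqrt{2\pi}\,\sigma_n\,\mu(S_n\in I)\to|I|$ for every bounded interval $I$.
\end{cor}

\begin{proof}
Let $R_n$ be the local time and $M_n$ its maximum. Almost surely $M_n\le n^{1-d/2+o(1)}$ (\cite{Bo89}, \cite[Sect.~2]{CC14}). By the law of the iterated logarithm, $R_n$ is eventually supported in a cube of side $N=\lceil\sqrt n\log n\rceil$. Translating this cube onto $\cC_N$ does not change the law of $S_n$. The weight $R=R_n/M_n$ has total mass $n/M_n\ge N^{d-o(1)}$. By (\ref{varlow}), $\sigma^2\ge N^{d-o(1)}$, and so $h\le n^{-d/4+o(1)}$. Theorem \ref{main} a) gives the first assertion.

Applying c) to the interval $I/M_n$ and multiplying by $M_n$, we get the second one with an error $O(h|I|+M_nN^{-\alpha})$. This tends to $0$ if $d=2$. If $d=1$, use d).
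\end{proof}

\subsection{\bf Powers of barycenter operators}

Let $d\ge1$ and $Pf=\sum_jp_j\,f\circ A^{\n_j}$, where the sum is finite, $p_j>0$, $\sum p_j=1$ and $\n_j\in\N^d$. Suppose that the differences $\n_i-\n_j$ span $\R^d$.

\begin{cor}
For $n$ large, $\displaystyle\sup_y\big|\mu(P^nf\le y\|P^nf\|_2)-\cG_0(y)\big|\le Cn^{-d/4}$.
\end{cor}

\begin{proof}
Here the coefficients are $R_n(\m)=\PP(Z_n=\m)$, for the associated r.w. The LLT for this r.w.\ gives $\max R_n\le Cn^{-d/2}$, hence $\sum R_n^3\le Cn^{-d}$. Since $|\hat R_n(\s)|\ge c$ for $|\s|\le c/\sqrt n$, we have $\|P^nf\|_2^2\ge cn^{-d/2}$. By Hoeffding's inequality, $R_n$ has negligible mass outside a cube of side $N=\lceil\sqrt n\log n\rceil$, which we may take inside $\N^d$. Restrict $R_n$ to this cube, translate it onto $\cC_N$ and multiply it by $cn^{d/2}$. We obtain a weight with $\sigma^2\ge cn^{d/2}\ge N^{d-\eps}$. Theorem \ref{main} a) gives the bound $Cn^{-d}/n^{-3d/4}$. The discarded terms are negligible in the uniform norm and do not affect it.
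\end{proof}

\begin{rems}
1) The condition $\sigma^2\ge N^{d-\eps}$ excludes sparse weights, such as the local time of a r.w.\ in dimension $d\ge3$. We do not know whether Theorem \ref{main} a) holds for all weights. Discontinuous functions $f$ are not treated either.

2) The constants $C$ are not effective, since Lemma \ref{units} rests on the subspace theorem.
\end{rems}

\section{\bf Appendix: $S$-units and cumulants}\label{append}

Let $\Ht$ be the absolute multiplicative height, and let $\|\cdot\|_v$ be the absolute values normalized so that $\Ht(x_1:\dots:x_r)=\prod_v\max_i\|x_i\|_v$. We use the following theorem of Evertse, with the exponent $1/2$.

\begin{thm}[{\cite[Theorem 1]{Ev84}}]\label{evertse}
For given $\F$, $\cV$ and $r\ge2$, there are only finitely many projective points $(x_1:\dots:x_r)$ which have $\cV$-integer coordinates forming a minimal vanishing sum and satisfying
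$$\prod_{i}\prod_{v\in\cV}\|x_i\|_v\le\Ht(x_1:\dots:x_r)^{1/2}.$$
\end{thm}

The product on the left is at least $1$. So every minimal vanishing sum of $r\ge2$ $\cV$-integers satisfies
\begin{equation}\label{height}
\Ht(x_1:\dots:x_r)\le C_r\Big(\prod_i\prod_{v\in\cV}\|x_i\|_v\Big)^2.
\end{equation}

\begin{proof}[Proof of Lemma \ref{units}]
We use induction on $r$, the case $r=1$ being empty. Let $r\ge2$, so that all the $\xi_i$ are non-zero. Let $j$ be the first index for which some $\zeta_j(\xi_i)$ is not zero. By (\ref{triang}), the numbers $x_i=\lambda_j(\n_i)\zeta_j(\xi_i)$ have sum zero. Choose among the non-zero $x_i$ a minimal vanishing subsum, indexed by $I$. We have $|I|\ge2$.

The $\lambda_j(\n_i)$ are $\cV$-units, so $\prod_{v\in\cV}\|x_i\|_v\le CK$ for $i\in I$. By (\ref{height}), $\Ht(x_i/x_{i'})\le CK^{2r}$ for $i,i'\in I$. As $\Ht(\zeta_j(\xi_i))\le CK$, the height of $\lambda_j(\n_i-\n_{i'})$ is at most $CK^{2r+2}$. By (\ref{lyap}), $|\n_i-\n_{i'}|\le C\log K$.

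If $I$ contains all the indices, we are done. Otherwise let $\m$ be the coordinatewise minimum of the $\n_i$, $i\in I$. Replace the terms indexed by $I$ by the single term $B^\m\xi$, where $\xi=\sum_IB^{\n_i-\m}\xi_i$ is an integer vector of norm at most $K^C$. The new vanishing sum is minimal and has fewer terms, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cumul}]
We may take the constants $C_r$ of Lemma \ref{units} increasing in $r$.

a) Expand in characters. No minimal vanishing subsum of $\sum B^{\n_i}\xi_i$ can meet both $I$ and $I'$. So the total sum vanishes if and only if the sums over $I$ and over $I'$ both vanish.

b) and c) Let $\n_1,\dots,\n_r$ have diameter $D$. The indices split into two non-empty sets at distance at least $D/r$ from each other. For $D$ large, put $K=e^{D/(2rC_r)}$. By a), the mixed moments of the functions $g_{\n_i}^{[K]}\circ A^{\n_i}$ factorize across this splitting, so their joint cumulant is zero. Replacing $g_{\n_i}^{[K]}$ by $g_{\n_i}$ costs $O(K^{-\theta}\prod\|g_{\n_i}\|_\theta)$. Hence the joint cumulant of the $g_{\n_i}\circ A^{\n_i}$ is at most
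$$Ce^{-cD}\prod_i\|g_{\n_i}\|_\theta\le Ce^{-cD}\sum_i\|g_{\n_i}\|_\theta^r$$
in modulus, and this is trivially true for bounded $D$. The case $r=2$ gives c). Summing over $\n_1,\dots,\n_r$ gives the bound for $\kappa_r(\Phi)$. The bound for $\|\Phi\|_r$ follows, since even moments are polynomials in the cumulants.

Finally, $\hat\Phi(\omega)$ is the sum of the $\hat g_\n(\xi)$ over the pairs $(\n,\xi)$ with $B^\n\xi=\omega$. It vanishes for $\omega=0$. For $\omega\ne0$, Lemma \ref{units} with $r=2$ shows that at most $C(\log K)^d$ of these pairs have $|\xi|\le K$. Since $|\hat g(\xi)|\le C|\xi|^{-\theta}\|g\|_\theta$, a dyadic summation gives the bound for $\hat\Phi$.
\end{proof}

\end{document}
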